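\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\lev}{\overleftarrow{\mathrm{ev}}}
\newcommand{\rev}{\overrightarrow{\mathrm{ev}}}
\newcommand{\lcoev}{\overleftarrow{\mathrm{coev}}}
\newcommand{\rcoev}{\overrightarrow{\mathrm{coev}}}

\begin{document}

\title[A short proof of the genus bounds for Lie superalgebras]{A short proof of the genus bounds for knot polynomials of Lie superalgebras}
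\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A typical representation of $\fsl(m|n)$, $m\neq n$, or of $\osp(2|2n)$ defines a knot
polynomial in two variables $q$ and $t$. Garoufalidis and L\'opez Neumann showed that its
degree in $t$ gives a lower bound for the Seifert genus. We give a short proof of their
theorem and of its extension to links and disconnected surfaces. When a surface is laid
flat, the crossings of its bands are polynomial in $t^{-1/2}$, and its cups and caps
contribute a monomial that records the Euler characteristic. This bounds the highest
exponent of $t$. Turning the surface over bounds the lowest one. The argument needs
neither PBW bases nor universal invariants.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{Motivation}

Seifert's inequality bounds the degree of the Alexander polynomial of a knot by twice its
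genus. Several families of quantum invariants are now known to obey inequalities of the
same kind. L\'opez Neumann and van der Veen found them for quantum groups at roots of
unity~\cite{LNV1,LNV2}. For generic $q$, Kohli and Tahar~\cite{KT} treated the
Links--Gould polynomial~\cite{LG}, which comes from the $4$-dimensional representations
of $\fsl(2|1)$. Their bound was extended to all typical representations of $\fsl(2|1)$
in~\cite{GHKKW}, and to disconnected surfaces in~\cite{LNV3}.

Garoufalidis and L\'opez Neumann~\cite{GLN} then proved one bound for all typical
representations of the type I Lie superalgebras $\fsl(m|n)$, $m\neq n$, and $\osp(2|2n)$.
Its constant is the number of odd positive roots, whatever the representation. The purpose
of this paper is to derive their theorem from one commutation relation and a count of cups
and caps.

\subsection{The results}

Let $\fg$ be one of the above superalgebras, and let $\varphi$ be the number of its odd
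positive roots. A typical module $V=V(\nn,a)$ has a discrete parameter $\nn$ and a complex
parameter $a$. It assigns to an oriented link $L$ a Laurent polynomial $J^{\fg}_{L,V}$ in
$q$ and
\[
z=q^a=t^{1/2}.
\]
We write $\deg_t$ for the difference between the highest and the lowest exponent of $t$,
with $\deg_t 0=-\infty$.

\begin{theorem}[{\cite[Thm.~1.1]{GLN}}]
\label{thm.knots}
For every typical module $V=V(\nn,a)$ of $\fg$ and every knot $K\subset S^3$,
\[
\deg_t J^{\fg}_{K,V}\leq 2\varphi\cdot\mathrm{genus}(K).
\]
\end{theorem}

We prove directly the more general statement for links.

\begin{theorem}[{cf.~\cite[Thm.~1.5]{GLN}}]
\label{thm.links}
Let $\Sigma\subset S^3$ be a compact oriented surface without closed components, not
necessarily connected. Let $L=\partial\Sigma$ and $d=\varphi\cdot(1-\chi(\Sigma))$. Then
only powers $z^j$ with $|j|\leq d$ occur in $J^{\fg}_{L,V}$. In particular,
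\[
\deg_t J^{\fg}_{L,V}\leq \varphi\cdot(1-\chi(\Sigma)).
\]
\end{theorem}

Closed components of positive genus may be allowed, since discarding them does not
increase $d$. Spheres must of course be excluded.

The proof has three steps.

\noindent
$\bullet$ In a suitable basis of $X=V\ot V^*$, the generators of the quantum group act by
matrices over $\Q(q)[z^{-1}]$. Hence so does the braiding of $X$.

\noindent
$\bullet$ We draw $\Sigma$ as flat disks and bands, all showing their positive side. Each
band carries $X$, so positive powers of $z$ can only come from cups and caps. Together
these contribute $z^d$, and no higher power occurs.

\noindent
$\bullet$ Reversing the orientation of $\Sigma$ replaces $V$ by $V^*$ and $z$ by $z^{-1}$.
Hence no power below $z^{-d}$ occurs.
\medskip

The closest earlier argument is that of~\cite{GLN}, which adapts~\cite{LNV2} and is used
again for $\fsl(2|1)$ in~\cite{ALV}. Its central estimate says that every element of the
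quantum group acts on $X$ by polynomials in $t^{-1}$ \emph{of degree at most $\varphi$}.
This degree condition is not preserved by products. One therefore has to prove it in a PBW
basis, and to gather all the crossings along a band into a single element by means of a
universal invariant of bottom tangles~\cite{Habiro}. That in turn requires interpolating
the Cartan part of the $R$-matrix on $X\ot X$.

Our observation is that this estimate is not needed. Being a polynomial in $z^{-1}$ is
preserved by products, so it can be checked on generators and applied one crossing at a
time. It already controls one end of $J^{\fg}_{L,V}$, and duality gives the other end.
Root vectors, PBW bases, the interpolation and the universal invariant all drop out, and
disconnected surfaces need no separate treatment.

Several ingredients are taken from earlier work. Coloring the bands of a Seifert surface
by $V\ot V^*$ comes from~\cite{KT,LNV2,GLN}. The first assertion of
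Lemma~\ref{lem.braiding} is a weak form of~\cite[Lem.~4.3]{GLN}, which we prove afresh.
The powers of $z$ in the pivotal element are also tracked in~\cite{GLN}. A symmetry
$t\mapsto t^{-1}$ (up to a power of $q$) is used for disconnected surfaces in~\cite{LNV3}
and in~\cite[Sec.~4.4]{GLN}, in both cases on top of the two-sided estimates. Finally,
relation~\eqref{eq.boson} with $K_i^{-2}$ set to zero is the relation of Kashiwara's
$q$-boson algebra~\cite{Kashiwara}.

\subsection{Further remarks}

The only results we quote are those that enter the construction of $J^{\fg}_{L,V}$ and the
formal properties of the Reshetikhin--Turaev functor. They are stated in
Sections~\ref{sec.lie} and~\ref{sec.links}, and the whole proof is in
Section~\ref{sec.proof}. The finer estimate of~\cite{GLN} keeps its own interest: it is
used in~\cite{ALV} to study the top coefficient of the Links--Gould polynomial. We do not
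discuss the complementary lower bound of~\cite{GLN}, which comes from setting $q=1$.

\section{Lie superalgebras of type I and their quantization}
\label{sec.lie}

This section fixes notation. Our conventions agree with those of~\cite{GLN}; see
also~\cite[Sec.~1]{GP}.

\subsection{Roots}

Let $\alpha_1,\dots,\alpha_r$ be the distinguished simple roots of $\fg$, and let $Q$ be
the lattice they span. Exactly one of them, say $\alpha_s$, is odd. The invariant form
$(\,,)$ is nondegenerate and takes integer values on $Q$. The coefficient of $\alpha_s$ is
$0$ in each even positive root and $1$ in each odd positive root. Let $2\rho$ be the sum
of the even positive roots minus the sum of the odd ones. Then
\begin{equation}
\label{eq.rho}
2\rho=\sum_{i=1}^r k_i\alpha_i,\qquad k_i\in\Z,\qquad k_s=-\varphi .
\end{equation}
This is the only way in which $\varphi$ enters the proof.

\subsection{Quantum supergroups}

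Let $\K=\C((h))$ and $q^x=e^{hx/2}$ for $x\in\C$. Put $q_i=q^{d_i}$, where the nonzero
integers $d_i$ symmetrize the Cartan matrix and $d_s=1$. The quantum supergroup $U$ is a
Hopf superalgebra over $\Q(q)$ generated by $E_i,F_i,K_i^{\pm1}$ for $1\leq i\leq r$. The
only odd generators are $E_s$ and $F_s$. The $K_i$ commute, and
\begin{gather*}
K_iE_j=q^{(\alpha_i,\alpha_j)}E_jK_i,\qquad K_iF_j=q^{-(\alpha_i,\alpha_j)}F_jK_i,\\
E_iF_j-(-1)^{|E_i||F_j|}F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}} .
\end{gather*}
We will not use the remaining relations, which are of Serre type~\cite{Yamane}. The $K_i$
are grouplike, and
\begin{align*}
\Delta(E_i)&=E_i\ot K_i+1\ot E_i, & S(E_i)&=-E_iK_i^{-1},\\
\Delta(F_i)&=F_i\ot 1+K_i^{-1}\ot F_i, & S(F_i)&=-K_iF_i .
\end{align*}

A vector $w$ has weight $\mu$ if $K_iw=q^{(\mu,\alpha_i)}w$ for all $i$. A \emph{weight
module} is a finite-dimensional $\K$-superspace with an action of $U$ and a basis of
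homogeneous weight vectors. We call such a basis a \emph{weight basis}. The action on the
dual is $xf=(-1)^{|x||f|}f\circ S(x)$.

\subsection{Kac modules}

Let $\nn$ be a dominant integral weight of the semisimple part of $\fg_{\bar 0}$, and let
$a\in\C$. The Kac module $V(\nn,a)$ is induced from the simple module with highest weight
$\nn$. Its highest weight $\lambda$ satisfies $(\lambda,\alpha_s)=a$, and the numbers
$(\lambda,\alpha_i)$ for $i\neq s$ are integers determined by $\nn$. It is a weight module.
It is simple when $(\nn,a)$ is typical, and this holds for all $a\notin\Z$;
see~\cite{Kac} and~\cite[Sec.~1]{GP}. The induction can be carried out over the field
$\Q(q,z)$, where $z=q^a$.

Let $V=V(\nn,a)$ be typical, and let $(W,u)$ be either of the two pairs
\[
(V,z),\qquad (V^*,z^{-1}).
\]
In both cases the following properties hold.
\begin{itemize}
\item[(W1)] $W$ is simple, and it has a weight basis in which $U$ acts by matrices over
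$\Q(q,z)$.
\item[(W2)] Any two weights of $W$ differ by an element of $Q$.
\item[(W3)] The eigenvalues of $K_i$ on $W$ lie in $q^{\Z}$ if $i\neq s$, and in
$u\,q^{\Z}$ if $i=s$.
\end{itemize}

\subsection{Braiding and duality}

Weight modules form a ribbon category; see~\cite{KhT,Yamane} and~\cite[Sec.~1.2]{GP}. The
braiding has the form
\begin{equation}
\label{eq.braiding}
c=\tau\circ\mathcal H\circ\Theta,\qquad \Theta=1+\sum_{\beta>0}\Theta_\beta .
\end{equation}
Here $\tau$ is the flip of superspaces, and $\mathcal H$ multiplies a tensor product of
vectors of weights $\mu$ and $\nu$ by $q^{(\mu,\nu)}$. For each nonzero sum $\beta$ of
simple roots, $\Theta_\beta$ is an element of $U\ot_{\Q(q)}U$ that raises the weight of
the first factor by $\beta$ and lowers the weight of the second by $\beta$.

The pivotal element is $K_{2\rho}=\prod_iK_i^{k_i}$. For a weight basis $(w_j)$ of $W$,
the four duality morphisms are
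\begin{align*}
\lcoev(1)&=\sum_j w_j\ot w_j^*, & \lev(f\ot w)&=f(w),\\
\rcoev(1)&=\sum_j(-1)^{|w_j|}w_j^*\ot K_{2\rho}^{-1}w_j, &
\rev(w\ot f)&=(-1)^{|w||f|}f(K_{2\rho}w).
\end{align*}
By~\eqref{eq.rho} and (W3), the eigenvalues of $K_{2\rho}$ on $W$ lie in
$u^{-\varphi}q^{\Z}$. Therefore, in any weight basis,
\begin{equation}
\label{eq.caps}
\lcoev,\quad \lev,\quad u^{-\varphi}\,\rcoev,\quad u^{\varphi}\,\rev
\qquad\text{have matrix entries in }\Q(q).
\end{equation}

\section{The link polynomials}
\label{sec.links}

\subsection{Definition}

Let $\RT$ be the Reshetikhin--Turaev functor~\cite{RT,Turaev}. Diagrams have the
blackboard framing and are read from bottom to top. A strand colored by $W$ stands for $W$
where it points down, and for $W^*$ where it points up.

Given an oriented link $L$, take a $(1,1)$-tangle diagram $T$ of writhe zero, with ends
pointing down, whose closure is $L$. Color all strands by $W$. Since $W$ is a simple
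highest weight module, there is a scalar $J_{L,W}$ with
\begin{equation}
\label{eq.J}
\RT(T,W)=J_{L,W}\cdot\id_W .
\end{equation}
By~\cite[Thms.~1 and~2]{GP}, after division by the modified dimension, the scalar
$J_{L,V(\nn,a)}$ depends only on $L$. Moreover, for fixed $\nn$ it is the value at $z=q^a$
of one element of $\Q(q)[z^{\pm1}]$, for all typical $a$. That element is the polynomial
$J^{\fg}_{L,V}$.

From now on we fix an irrational $a$. The series $q^iz^j=e^{(i+ja)h/2}$ are then linearly
independent, so $z$ is transcendental over $\Q(q)$. We may thus identify the polynomial
$J^{\fg}_{L,V}$ with the scalar $J_{L,V}$.

\subsection{Reversal of orientation}

In any ribbon category, rotating a tangle by a half turn in the plane replaces its
invariant by the dual morphism. Also, a strand colored by $V$ may be replaced by the
opposite strand colored by $V^*$; see~\cite[Sec.~I.2]{Turaev}. Neither operation changes
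the scalar in~\eqref{eq.J}. Hence $J_{L,V^*}$ is also a link invariant, and
\begin{equation}
\label{eq.reverse}
J_{L,V}=J_{-L,V^*},
\end{equation}
where $-L$ is $L$ with every component reversed.

\section{Proof of the genus bounds}
\label{sec.proof}

Let $(W,u)$ be $(V,z)$ or $(V^*,z^{-1})$, and set
\[
A=\Q(q)[u^{-1}],\qquad X=W\ot W^*,\qquad e_i=E_iK_i^{-1}.
\]
The ring $A$ is a principal ideal domain with fraction field $\Q(q,z)$.

\subsection{The algebraic step}

\begin{lemma}
\label{lem.basis}
The module $W$ has a weight basis in which all $e_i$ and $F_i$ act by matrices over $A$.
\end{lemma}

\begin{proof}
In the basis of (W1), choose a vector $w_0$ of maximal weight, so that $e_iw_0=0$ for all
$i$. Let $\Lambda$ be the $A$-span of the vectors $F_{j_1}\cdots F_{j_p}w_0$ with
$p\geq0$. It is stable under the $F_j$, and by (W3) under the $K_i^{-2}$. The relations of
$U$ give
\begin{equation}
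\label{eq.boson}
e_iF_j=q^{(\alpha_i,\alpha_j)}
\Big((-1)^{|E_i||F_j|}F_je_i+\delta_{ij}\frac{1-K_i^{-2}}{q_i-q_i^{-1}}\Big),
\end{equation}
so $\Lambda$ is stable under the $e_i$, by induction on $p$. Its $\K$-span is then a
nonzero submodule of $W$, hence all of $W$.

Since $W$ has finitely many weights, only finitely many of the spanning vectors are
nonzero. Those of a given weight have the same parity. They span a finitely generated
torsion-free $A$-module, which is free. Taking a basis in each weight, we get an $A$-basis
of $\Lambda$. Its vectors have coordinates in $\Q(q,z)$ and are independent over that
field, so they are independent over $\K$. This is the required basis.
\end{proof}

Fix such a basis $(w_j)$. All matrices below are taken in tensor products of this basis
and its dual.

\begin{lemma}
\label{lem.braiding}
The algebra $U$ acts on $X$ by matrices over $A$. Consequently $c_{X,X}$ and
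$c_{X,X}^{-1}$ are matrices over $A$.
\end{lemma}

\begin{proof}
Let $w\ot f$ be a basis vector of $X$ and let $\beta$ be its weight. By (W2) we have
$\beta\in Q$, so $b=(\beta,\alpha_i)$ is an integer. The formulas for $\Delta$ and $S$
give
\begin{align*}
K_i^{\pm1}(w\ot f)&=q^{\pm b}\,w\ot f,\\
E_i(w\ot f)&=q^{b}\,e_iw\ot f\ \pm\ w\ot(f\circ e_i),\\
F_i(w\ot f)&=F_iw\ot f\ \pm\ q^{-b}\,w\ot(f\circ F_i),
\end{align*}
where the signs in the last two lines depend only on parities. Together with
Lemma~\ref{lem.basis}, this proves the first assertion.

Now consider~\eqref{eq.braiding} on $X\ot X$. The entries of $\tau$ are $0$ and $\pm1$.
The maps $\mathcal H^{\pm1}$ are diagonal with entries in $q^{\Z}$, because the weights of
$X$ lie in $Q$. Only finitely many $\Theta_\beta$ act nontrivially, so $\Theta$ is a
matrix over $A$ by the first assertion. Finally, $1-\Theta$ raises the weight of the first
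factor and is therefore nilpotent. Hence $\Theta^{-1}=\sum_{p\geq 0}(1-\Theta)^p$ is a
matrix over $A$ as well.
\end{proof}

\subsection{The topological step}

\begin{proposition}
\label{prop.onesided}
Let $\Sigma\subset S^3$ be a compact oriented surface without closed components. Then
\[
J_{\partial\Sigma,W}\in u^{\varphi\cdot(1-\chi(\Sigma))}A .
\]
\end{proposition}

\begin{proof}
Write $\Sigma$ as $k$ disks joined by $N$ bands, so that $\chi(\Sigma)=k-N$. We may assume
that every disk meets a band, since a disk is itself two disks joined by a band. Isotope
$\Sigma$ so that the disks lie in a row in the plane of the diagram, positive side up, and
the bands hang below them along a generic tangle diagram. As $\Sigma$ is oriented, each
band makes a whole number of full twists. Replace each full twist by a curl.

The whole surface now shows its positive side. So wherever a band is vertical, its left
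edge points down and its right edge points up, and it carries $X=W\ot W^*$. A crossing of
two bands gives two positive and two negative crossings of $\partial\Sigma$. Thus our
diagram of $\partial\Sigma$ has writhe zero.

Erase the top arc of the last disk. What remains is a tangle $D$ with two upper ends, and
$\RT(D,W)$ is a map $\K\to X$. Bending the right end down gives a $(1,1)$-tangle with
closure $\partial\Sigma$. By~\eqref{eq.J},
\begin{equation}
\label{eq.D}
\RT(D,W)=J_{\partial\Sigma,W}\sum_j w_j\ot w_j^* .
\end{equation}

On the other hand, $\RT(D,W)$ is obtained by composing and tensoring identity maps with
the morphisms listed below, where $p\geq 1$ is the number of band ends on the disk in
question. The last column follows from Lemma~\ref{lem.braiding} and~\eqref{eq.caps}.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
\text{piece of the diagram} & \text{morphism} & \text{entries in}\\ \hline
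\text{crossing of two bands} & c_{X,X}^{\pm1} & A\\
\text{minimum of a band} & (\id_W\ot\rcoev\ot\id_{W^*})\circ\lcoev & u^{\varphi}A\\
\text{maximum of a band} & \rev\circ(\id_W\ot\lev\ot\id_{W^*}) & u^{-\varphi}A\\
\text{each of the first $k-1$ disks} &
\rev\circ(\id_W\ot\lev^{\,\ot(p-1)}\ot\id_{W^*}) & u^{-\varphi}A\\
\text{the last disk} & \id_W\ot\lev^{\,\ot(p-1)}\ot\id_{W^*} & A
\end{array}
\]
Both ends of a band are at the top, so it has one more minimum than it has maxima. Hence
the entries of $\RT(D,W)$ lie in
\[
u^{\varphi N-\varphi(k-1)}A=u^{\varphi\cdot(1-\chi(\Sigma))}A .
\]
By~\eqref{eq.D}, the scalar $J_{\partial\Sigma,W}$ is one of these entries.
\end{proof}

\subsection{Proof of Theorems~\ref{thm.knots} and~\ref{thm.links}}

Apply Proposition~\ref{prop.onesided} to $\Sigma$ with $(W,u)=(V,z)$. Apply it again to
the oppositely oriented surface $-\Sigma$ with $(W,u)=(V^*,z^{-1})$, and
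use~\eqref{eq.reverse}. This gives
\[
J_{L,V}\in z^{d}\,\Q(q)[z^{-1}]
\qquad\text{and}\qquad
J_{L,V}=J_{-L,V^*}\in z^{-d}\,\Q(q)[z].
\]
So only the powers $z^j$ with $-d\leq j\leq d$ occur. Since $t=z^2$, we get
$\deg_tJ^{\fg}_{L,V}\leq d$, which proves Theorem~\ref{thm.links}. For a Seifert surface
of minimal genus of a knot $K$ we have $1-\chi(\Sigma)=2\,\mathrm{genus}(K)$, and
Theorem~\ref{thm.knots} follows.
\qed

\begin{remark}
The positive Hopf link bounds an annulus, so $d=\varphi$. By the computation
in~\cite[Sec.~2]{GP}, its invariant is a nonzero constant independent of $a$ times
\[
\prod_{\alpha}\big(q^{(\lambda+\rho,\alpha)}-q^{-(\lambda+\rho,\alpha)}\big),
\]
where $\alpha$ runs over the odd positive roots. Each factor is a combination of $z$ and
$z^{-1}$ with nonzero coefficients. Thus both extreme powers $z^{\pm\varphi}$ occur, for
every $\fg$ and every $\nn$.
\end{remark}

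\end{document}
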